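\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\boldsymbol{\mathcal{W}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LV}{\mathcal{L}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[$C_2$-cofiniteness of W-algebras associated to minimal models]
{On the $C_2$-cofiniteness of W-algebras associated to minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Milas that $\WW_{2,p}$ is
$C_2$-cofinite for every odd $p\ge 3$. The same proof covers all the algebras
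$\WW_{q,p}$. Besides classical facts about Virasoro modules, it uses only the
following observation: a suitable linear functional turns the product of two singular
vectors into an exponential times a nonzero Laurent polynomial. No derivations, Zhu's
algebras, Jack polynomials or constant term identities are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $2\le q<p$ be coprime integers. Feigin, Gainutdinov, Semikhatov and Tipunin
\cite{FGST} defined the vertex operator algebra $\WW_{q,p}$ as the common kernel of two
screening operators on a rank one lattice vertex algebra. It has the central charge of
the $(q,p)$ minimal model and is a basic example in logarithmic conformal field theory.
Its representation theory rests on the following finiteness property.

\begin{theorem}\label{main}
The vertex operator algebra $\WW_{q,p}$ is $C_2$-cofinite for all coprime $2\le q<p$.
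In particular, this holds for $\WW_{2,p}$ with $p\ge3$ odd.
\end{theorem}

The case $q=2$ is the main theorem of Adamovi\'c and Milas \cite[Theorem 1.1]{AM2}, which
followed work on the triplet algebra $\mathcal W(p)$ (cf.\ \cite{CF}, \cite{AM1}). They
construct a derivation of $\WW_{2,p}$ and use it to find strong generators
$\omega,E,F,H$. They then determine Zhu's algebra of the singlet subalgebra. This step
requires a logarithmic constant term identity, proved with the help of twisted modules and
a binomial--harmonic sum. Tsuchiya and Wood \cite{TW} treated general $q$, using Jack
polynomials and derivations obtained from deformed screening operators. Their construction
of derivations was recently refined by Nakano \cite{N}. McRae and Sopin \cite{MS} obtained
the $PSL_2$-symmetry of $\WW_{q,p}$ from tensor categories.

The purpose of this paper is to prove Theorem \ref{main} without constructing any symmetry
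and without computing any structure constant. We quote three classical results on the
Virasoro algebra: the structure of Fock modules, Felder's theorem, and the fusion
constraint for a degenerate field (Theorems \ref{ff}, \ref{felder} and \ref{fusion}).
These are also the starting point of \cite{AM2}. Sections \ref{s-pi} and \ref{s-c2}
replace the rest of that proof.

The idea is as follows. Let $\pi$ be the functional on the lattice algebra which sets the
first Heisenberg creation operator equal to $1$ and the others equal to $0$. If $u$ and
$v$ are singular vectors and $u$ has charge $l$, then
\[
\pi(Y(u,x)v)=e^{lx}\cdot(\text{a nonzero Laurent polynomial in }x).
\]
We use this twice. First, different exponentials are linearly independent, so a dimension
count puts all singular vectors of large weight into $C_2(\WW_{q,p})$. Second, for
$l\neq0$ the right hand side has infinitely many nonzero coefficients, and this forces
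$\omega$ to be nilpotent modulo $C_2(\WW_{q,p})$.

From \cite{AM1}, \cite{AM2} we keep the use of fusion rules to locate products of singular
vectors, and the idea of comparing $\bar H^2$ with a power of $\bar\omega$. Other
precedents are recorded in Remarks \ref{r-pi} and \ref{r-count}. The classification of
irreducible modules, also studied in \cite{AM2}, is not considered here.

\section{Feigin--Fuchs modules and the vertex operator algebra $\WW_{q,p}$}

Our conventions for vertex algebras are those of \cite{LL}. Let
\[
D=\Z\g,\qquad \langle\g,\g\rangle=2pq,\qquad \FF_t=M(1)\otimes e^{t\g}\quad(t\in\mathbb Q),
\]
where $M(1)$ is the Heisenberg vertex algebra. We equip the lattice vertex algebra
$V_D=\bigoplus_{m\in\Z}\FF_m$ (with trivial cocycle) with the conformal vector
\[
\omega=\frac{1}{4pq}\g(-1)^2\vac+\frac{p-q}{2pq}\g(-2)\vac
\]
of central charge $c=1-\frac{6(p-q)^2}{pq}$. The screening operators
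\[
Q=e^{\g/q}_0:\FF_m\to\FF_{m+1/q},\qquad
\widetilde Q=e^{-\g/p}_0:\FF_m\to\FF_{m-1/p}\qquad(m\in\Z)
\]
commute with the Virasoro algebra, and by definition
\[
\WW=\WW_{q,p}=\Ker_{V_D}Q\cap\Ker_{V_D}\widetilde Q .
\]
For $q=2$ and $\g=2\alpha$ this is the algebra of \cite{AM2}.

We write $\LV(h)$ for the irreducible Virasoro module of central charge $c$ and lowest
weight $h$. A \emph{singular vector} is a nonzero $L(0)$-eigenvector annihilated by all
$L(k)$, $k\ge1$. Set
\[
d_n=((n+1)p-1)((n+1)q-1)\quad(n\ge0),\qquad a_j=pqj^2-(p-q)j\quad(j\in\Z).
\]
Note that $d_1$ is odd, and that
\begin{equation}\label{gap}
d_{n+1}-d_n-d_1=(2n-1)pq+p+q-1>0\qquad(n\ge1).
\end{equation}

The next two theorems are due to Feigin--Fuchs \cite{FF} and Felder \cite{Fel},
respectively; see also \cite{IK}. (In the common labelling of \cite{TW}, the modules
$\FF_m$, $\FF_{m+1/q}$, $\FF_{m-1/p}$ are $F_{1,1;2m}$, $F_{q-1,1;2m+1}$,
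$F_{1,p-1;2m-1}$.)

\begin{theorem}\label{ff}
Let $m\in\Z$ and $J_m=\{m\}\cup\{j\in\Z:|j|>|m|\}$.
\begin{itemize}
\item[(i)] The Virasoro module $\FF_m$ has a socle series of length three, and each of its
irreducible subquotients has multiplicity one. Moreover,
\begin{align*}
\Soc\FF_m&\cong\bigoplus_{n\ge|m|}\LV(d_n),&
\Soc(\FF_m/\Soc\FF_m)&\cong\bigoplus_{j\in J_m}\LV(a_j),\\
\Soc\FF_{m+1/q}&\cong\bigoplus_{j\in J_m,\ j<0}\LV(a_j),&
\Soc\FF_{m-1/p}&\cong\bigoplus_{j\in J_m,\ j>0}\LV(a_j).
\end{align*}
\item[(ii)] The universal Virasoro vertex algebra $V^{Vir}(c,0)$ has a unique nonzero
proper submodule. It is isomorphic to $\LV(d_0)$, and the quotient is $\LV(0)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{felder}
The operators $Q$ and $\widetilde Q$ fit into complexes of Virasoro modules
\begin{gather*}
\cdots\longrightarrow\FF_m\xrightarrow{\ Q\ }\FF_{m+1/q}
\xrightarrow{\ Q'\ }\FF_{m+1}\xrightarrow{\ Q\ }\cdots,\\
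\cdots\longrightarrow\FF_m\xrightarrow{\ \widetilde Q\ }\FF_{m-1/p}
\xrightarrow{\ \widetilde Q'\ }\FF_{m-1}\xrightarrow{\ \widetilde Q\ }\cdots .
\end{gather*}
Both are exact except at $\FF_0$, where the cohomology is $\LV(0)$.
\end{theorem}

Let $U_0=U(Vir)\vac$. For $n\ge1$ and $|m|\le n$, let $U_{n,m}\subset\Soc\FF_m$ be the copy
of $\LV(d_n)$, and let $u_{n,m}$ be its singular vector, which is unique up to a scalar.
The following decomposition goes back to \cite{FGST}. We recall how it is read off from
the two theorems.

\begin{proposition}\label{dec}
We have $U_0\cong V^{Vir}(c,0)$ and
\[
\WW=U_0\oplus\bigoplus_{n\ge1}\ \bigoplus_{|m|\le n}U_{n,m}.
\]
\end{proposition}

\begin{proof}
The space $\WW$ is the direct sum of the spaces $\WW^m=\WW\cap\FF_m$. Multiplicity one in
$\FF_0$ shows that no $d_n$ equals any $a_j$. Since homomorphisms send socles to socles,
every map in Theorem \ref{felder} vanishes on the socle of its source. Hence
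$\Soc\FF_m\subset\WW^m$ and, by exactness,
\[
\Soc\FF_{m+1/q}\subset Q\FF_m,\qquad \Soc\FF_{m-1/p}\subset\widetilde Q\FF_m .
\]
So each $\LV(a_j)$ with $j\in J_m\setminus\{0\}$ is a subquotient of $\FF_m/\WW^m$, and
therefore not of $\WW^m$. By Theorem \ref{ff}(i), a submodule of $\FF_m$ with no
subquotient $\LV(a_j)$, $j\in J_m$, lies in the socle. Thus $\WW^m=\Soc\FF_m$ for $m\ne0$.

For $m=0$, the only copy of $\LV(a_0)=\LV(0)$ is the cohomology, so the same argument gives
$\WW^0\cap\operatorname{Im}Q'\subset\Soc\FF_0$. Hence $\WW^0/\Soc\FF_0$ is a subquotient of
$\LV(0)$. Since $\vac\in\WW^0\setminus\Soc\FF_0$, we get $\WW^0=U_0+\Soc\FF_0$, and $U_0$
is reducible. By Theorem \ref{ff}(ii), $U_0\cong V^{Vir}(c,0)$ and $U_0\cap\Soc\FF_0$ is
the copy of $\LV(d_0)$.
\end{proof}

\section{Fusion rules and products of singular vectors}

Let
\[
h_{r,1}=\frac{(pr-q)^2-(p-q)^2}{4pq}.
\]
The Verma module of lowest weight $h_{r,1}$ has a singular vector at level $r$. Its
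vanishing in $\LV(h_{r,1})$ imposes an equation of degree $r$ on three-point functions,
whose roots are given by the Feigin--Fuchs projection formula (\cite{FF}; for direct proofs
see \cite{BDIZ}, \cite{K}). This is the usual fusion constraint for a degenerate field.

\begin{theorem}\label{fusion}
Let $r,s$ be positive integers. If there is a nonzero intertwining operator of
$V^{Vir}(c,0)$-modules of type $\binom{\LV(h)}{\LV(h_{r,1})\ \LV(h_{s,1})}$, then
$h=h_{t,1}$ for some $t\in\{s-r+1,\,s-r+3,\dots,s+r-1\}$.
\end{theorem}

For $n\ge1$ and $m\in\Z$, let $T_{n,m}\subset(\WW\cap\FF_m)((x))$ be the $\C$-span of the
series
\begin{equation}\label{products}
Y(u_{1,l},x)\,u_{n,m-l},\qquad |l|\le1,\quad|m-l|\le n .
\end{equation}
In any $\Phi\in T_{n,m}$, the coefficient of $x^s$ has conformal weight $d_1+d_n+s$. The
\emph{components} of $\Phi$ are its projections to the summands in Proposition \ref{dec}.
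The \emph{leading term} of a nonzero Laurent series is its term of lowest degree.

\begin{lemma}\label{comp}
Let $\Phi\in T_{n,m}$.
\begin{itemize}
\item[(i)] If $\Phi$ has a nonzero component in $U_{k,m}$, then $|k-n|\le1$, and the leading
term of this component is a multiple of $u_{k,m}\,x^{d_k-d_n-d_1}$.
\item[(ii)] If $n\ge2$, the component of $\Phi$ in $U_0$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
We have $d_k=h_{2(k+1)q-1,1}$ and $0=h_{1,1}$. Since $p>q$, the function $t\mapsto h_{t,1}$
is strictly increasing for $t\ge1$. By Theorem \ref{fusion}, a nonzero intertwining
operator of type $\binom{\LV(h)}{\LV(d_1)\ \LV(d_n)}$ requires $h=h_{t,1}$ with
\[
2(n-1)q+1\le t\le 2(n+3)q-3 .
\]
So $h=d_k$ is possible only if $|k-n|\le1$, and $h=0$ only if $n=1$.

Restricting $Y$ to $U_{1,l}\otimes U_{n,m-l}$ and projecting to a summand gives an
intertwining operator. This proves $|k-n|\le 1$ in (i). For $n\ge2$, the operator with
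values in $U_0$ becomes zero in the quotient $\LV(0)$. It therefore takes values in
$\LV(d_0)$, which is excluded as well. This proves (ii).

Finally, $u_{1,l}$ and $u_{n,m-l}$ are singular, so
\[
L(i)\Phi=\Bigl(x^{i+1}\frac{d}{dx}+(i+1)d_1x^i\Bigr)\Phi\qquad(i\ge1),
\]
and the same holds for each component of $\Phi$. The operator on the right raises the degree
in $x$. Hence the leading coefficient of a nonzero component is a singular vector. In
$U_{k,m}$ it must be a multiple of $u_{k,m}$, and its weight determines the power of $x$.
\end{proof}

\section{A linear functional on the lattice vertex algebra}\label{s-pi}

Identify $M(1)$ with $\C[y_1,y_2,\dots]$, so that $\g(-k)=y_k$ and
$\g(k)=2pqk\,\partial/\partial y_k$ for $k\ge1$. Define $\pi:V_D\to\C$ by
\[
\pi(f\otimes e^{m\g})=f(1,0,0,\dots),
\]
and apply it to series coefficientwise.

\begin{lemma}\label{nonzero}
If $u\in\FF_m$ is a singular vector, then $\pi(u)\ne0$.
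\end{lemma}

\begin{proof}
Write $u=(y_1^Ng+\cdots)\otimes e^{m\g}$, where $0\neq g\in\C[y_2,y_3,\dots]$ and the
omitted terms have degree less than $N$ in $y_1$. For $k\ge1$, the only part of
\[
L(k)=\frac1{4pq}\sum_{i\in\Z}\g(i)\g(k-i)-\frac{(p-q)(k+1)}{2pq}\,\g(k)
\]
that raises the degree in $y_1$ is $(k+1)\,y_1\,\partial/\partial y_{k+1}$. The coefficient
of $y_1^{N+1}$ in $L(k)u=0$ thus gives $\partial g/\partial y_{k+1}=0$. So $g$ is a nonzero
constant. Since $u$ is homogeneous, $y_1^N$ is the only pure power of $y_1$ in $u$, and
$\pi(u)=g$.
\end{proof}

\begin{lemma}\label{exp}
For $u\in\FF_l$ and $v\in\FF_m$ $(l,m\in\Z)$ there is a polynomial $P$ such that
\[
\pi(Y(u,x)v)=e^{lx}\,x^{2pqlm}\,P(x^{-1}),\qquad P(0)=\pi(u)\pi(v).
\]
In particular, $\pi(u_{-1}v)=\pi(u)\pi(v)$ and $\pi(u_{-2}v)=0$ for $u,v\in M(1)$.
\end{lemma}

\begin{proof}
We may take $u=y_{k_1}\cdots y_{k_r}\otimes e^{l\g}$. Put
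$\g(x)=\sum_{k\in\Z}\g(k)x^{-k-1}$. On $\FF_m$, the operator $Y(u,x)$ is $x^{2pqlm}$ times
\[
:\!e^{l\g}\exp\Bigl(l\sum_{k\ge1}\frac{\g(-k)}{k}x^k\Bigr)
\exp\Bigl(-l\sum_{k\ge1}\frac{\g(k)}{k}x^{-k}\Bigr)
\prod_{i=1}^r\frac{\partial_x^{k_i-1}\g(x)}{(k_i-1)!}\!:\,,
\]
where normal ordering moves the $\g(k)$ with $k\ge0$ to the right. When we apply $\pi$, we
may therefore replace each $\g(-k)$, $k\ge1$, by $\delta_{k,1}$. The exponential containing
the creation operators becomes $e^{lx}$. The creation part of $\g(x)$ becomes $1$, and that
of each of its derivatives becomes $0$.

Every $\g(k)$ with $k\ge0$ comes with a negative power of $x$, and only finitely many of
the resulting terms are nonzero on $v$. This gives the polynomial $P$. Its constant term
comes from the term with no such $\g(k)$, and equals
$\delta_{k_1,1}\cdots\delta_{k_r,1}\,\pi(v)=\pi(u)\pi(v)$.
\end{proof}

Together, the two lemmas give
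\begin{equation}\label{key}
\pi\bigl(Y(u_{1,l},x)\,u_{n,m-l}\bigr)=e^{lx}R(x),\qquad 0\ne R\in\C[x,x^{-1}],
\end{equation}
where $R$ depends on $l,m,n$. We combine this with the elementary fact that
\begin{equation}\label{indep}
e^{-x},\ 1,\ e^x\quad\text{are linearly independent over }\C[x,x^{-1}].
\end{equation}

\begin{remark}\label{r-pi}
The functional $\pi$ is a coherent state, or Whittaker vector, of the kind used for irregular
conformal blocks (cf.\ \cite{GT}). The statement of Lemma \ref{nonzero} is to be expected
from the description of singular vectors by Jack polynomials \cite{MY}. It is the Fock
module analogue of Fuchs' result that a singular vector of level $N$ in a Verma module
involves $L(-1)^N$ (see \cite[Theorem 3.1]{As}).
\end{remark}

\section{The $C_2$-cofiniteness of $\WW_{q,p}$}\label{s-c2}

Recall that $C_2(\WW)$ is spanned by the vectors $u_{-2}v$ with $u,v\in\WW$, and contains
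$u_{-k}v$ for every $k\ge2$. The quotient $\WW/C_2(\WW)$ is a commutative associative algebra
under $\bar u\bar v=\overline{u_{-1}v}$ \cite{Z}. We must show that it is
finite-dimensional. Note that for $\Phi\in T_{n,m}$, the coefficients of all positive powers
of $x$ lie in $C_2(\WW)$.

If $u\in\WW$ is singular and $M=U(Vir)u$, the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{pbw}
M=\C[L(-2)]u+M',\qquad M'=L(-1)M+\sum_{k\ge3}L(-k)M .
\end{equation}
Here $M'\subset C_2(\WW)$, because $L(-1)w=w_{-2}\vac$ and $L(-k)=\omega_{1-k}$. If
$u\in M(1)$, then likewise $M'\subset C_2(M(1))$, so $\pi(M')=0$ by Lemma \ref{exp}.

\begin{proposition}\label{high}
We have $u_{n+1,m}\in C_2(\WW)$ for all $n\ge2$ and $|m|\le n+1$.
\end{proposition}

\begin{proof}
By \eqref{key} and \eqref{indep}, the series \eqref{products} are linearly independent. So
$\dim T_{n,m}$ is $3$, $2$ or $1$ according as $|m|<n$, $|m|=n$ or $|m|=n+1$. In each case
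\[
\dim T_{n,m}=|K|,\qquad K=\{k:\ |k-n|\le1,\ k\ge|m|\}.
\]
By Lemma \ref{comp}, the leading term of any nonzero element of $T_{n,m}$ is a multiple of
$u_{k,m}\,x^{d_k-d_n-d_1}$ for some $k\in K$. By Gaussian elimination, $T_{n,m}$ has a basis
whose leading terms have distinct degrees. Hence every $k\in K$ occurs. In particular,
$u_{n+1,m}$ is the coefficient of $x^{d_{n+1}-d_n-d_1}$ in some element of $T_{n,m}$. This
exponent is positive by \eqref{gap}.
\end{proof}

\begin{proposition}\label{nil}
The element $\bar\omega\in\WW/C_2(\WW)$ is nilpotent.
\end{proposition}

\begin{proof}
Put $E=u_{1,1}$, $H=u_{1,0}$, $F=u_{1,-1}$ and $X=U_0\oplus U_{1,0}\subset M(1)$. Let
$w\in X$ be homogeneous. The weight $d_1$ of $H$ is odd. So by \eqref{pbw}, modulo
$C_2(\WW)\cap\Ker\pi$ the vector $w$ is a multiple of a single vector $L(-2)^j\vac$ or
$L(-2)^jH$, according as its weight is even or odd. Consequently,
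\begin{equation}\label{parity}
\pi(w)\ne0\quad\Longrightarrow\quad
\bar w\in
\begin{cases}
\C^\times\,\bar\omega^j&\text{if $w$ has weight $2j$},\\
\C^\times\,\bar\omega^j\bar H&\text{if $w$ has weight $2j+d_1$}.
\end{cases}
\end{equation}

The vector $H_{-1}H\in\WW\cap\FF_0$ has weight $2d_1<d_2$, so it lies in $X$. By Lemmas
\ref{nonzero} and \ref{exp}, $\pi(H_{-1}H)=\pi(H)^2\ne0$. Therefore
\begin{equation}\label{H2}
\bar H^2=C\,\bar\omega^{d_1},\qquad C\ne0 .
\end{equation}

Next consider
\[
\Phi=\lambda\,Y(E,x)F+\mu\,Y(F,x)E\in T_{1,0}.
\]
In the component of $\Phi$ in $U_{2,0}$, the coefficient of $x^{d_2-2d_1}$ lies on the line
$\C u_{2,0}$. Choose $(\lambda,\mu)\ne(0,0)$ so that this coefficient is zero. By Lemma
\ref{comp}(i), the whole component is then zero, and so are the components in $U_{k,0}$ for
$k\ge3$. Thus $\Phi\in X((x))$.

By \eqref{key}, $\pi(\Phi)=\lambda e^xR_++\mu e^{-x}R_-$ with nonzero Laurent polynomials
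$R_\pm$. By \eqref{indep}, this element of $\C((x))$ is not a Laurent polynomial. So for some
$s\ge1$, the coefficient $w$ of $x^s$ in $\Phi$ satisfies $\pi(w)\ne0$. But $\bar w=0$, since
$s\ge1$. In either case of \eqref{parity} we obtain $\bar\omega^j\bar H=0$ for some $j$.
Multiplying by $\bar H$ and using \eqref{H2} gives $\bar\omega^{j+d_1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dec} and \eqref{pbw}, $\WW/C_2(\WW)$ is generated as a
$\C[\bar\omega]$-module by $\bar\vac$ and the elements $\bar u_{n,m}$. Those with $n\ge3$
vanish by Proposition \ref{high}, which leaves nine generators. The algebra $\C[\bar\omega]$
is finite-dimensional by Proposition \ref{nil}. Hence $\dim\WW/C_2(\WW)<\infty$.
\end{proof}

\begin{remark}\label{r-count}
Summed over $m$, the count in Proposition \ref{high} is the Clebsch--Gordan identity
$3(2n+1)=(2n-1)+(2n+1)+(2n+3)$. It reflects the $PSL_2$ fusion rules established in
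\cite{MS}, which we do not use. The linear independence of the series \eqref{products} is
also an instance of a general property of simple vertex operator algebras (cf.\ \cite{DM}),
applied to $V_D$. Proposition \ref{nil}, on the other hand, needs the exponential form
\eqref{key}. Unlike the computation in \cite{AM2}, its proof does not name a particular
power of $\bar\omega$ that vanishes.
\end{remark}

\begin{thebibliography}{FGST}

\bibitem[AM1]{AM1} D. Adamovi\'c and A. Milas, On the triplet vertex algebra $\mathcal W(p)$,
\emph{Adv. Math.} \textbf{217} (2008), 2664--2699.

\bibitem[AM2]{AM2} D. Adamovi\'c and A. Milas, On W-algebras associated to $(2,p)$ minimal
models and their representations, \emph{Int. Math. Res. Not.} (2010), 3896--3934;
arXiv:0908.4053.

\bibitem[As]{As} A. Astashkevich, On the structure of Verma modules over Virasoro and
Neveu--Schwarz algebras, \emph{Comm. Math. Phys.} \textbf{186} (1997), 531--562;
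arXiv:hep-th/9511032.

\bibitem[BDIZ]{BDIZ} M. Bauer, P. Di Francesco, C. Itzykson and J.-B. Zuber, Covariant
differential equations and singular vectors in Virasoro representations,
\emph{Nuclear Phys. B} \textbf{362} (1991), 515--562.

\bibitem[CF]{CF} N. Carqueville and M. Flohr, Nonmeromorphic operator product expansion and
$C_2$-cofiniteness for a family of $\mathcal W$-algebras, \emph{J. Phys. A} \textbf{39}
(2006), 951--966.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.}
\textbf{86} (1997), 305--321.

\bibitem[FF]{FF} B. L. Feigin and D. B. Fuchs, Representations of the Virasoro algebra, in
\emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, New York, 1990,
465--554.

\bibitem[FGST]{FGST} B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov and I. Yu. Tipunin,
Logarithmic extensions of minimal models: characters and modular transformations,
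\emph{Nuclear Phys. B} \textbf{757} (2006), 303--343.

\bibitem[Fel]{Fel} G. Felder, BRST approach to minimal models, \emph{Nuclear Phys. B}
\textbf{317} (1989), 215--236.

\bibitem[GT]{GT} D. Gaiotto and J. Teschner, Irregular singularities in Liouville theory and
Argyres--Douglas type gauge theories, \emph{J. High Energy Phys.} (2012), no. 12, 050.

\bibitem[IK]{IK} K. Iohara and Y. Koga, \emph{Representation Theory of the Virasoro Algebra},
Springer Monographs in Mathematics, Springer, 2011.

\bibitem[K]{K} A. Kent, Projections of Virasoro singular vectors, \emph{Phys. Lett. B}
\textbf{278} (1992), 443--448; arXiv:hep-th/9204098.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and
Their Representations}, Progress in Mathematics 227, Birkh\"auser, 2004.

\bibitem[MS]{MS} R. McRae and V. Sopin, A tensor category construction of the $W_{p,q}$
triplet vertex operator algebra and applications, \emph{SIGMA} \textbf{22} (2026), 012;
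arXiv:2508.18895.

\bibitem[MY]{MY} K. Mimachi and Y. Yamada, Singular vectors of the Virasoro algebra in terms
of Jack symmetric polynomials, \emph{Comm. Math. Phys.} \textbf{174} (1995), 447--455.

\bibitem[N]{N} H. Nakano, Derivations on the triplet $W$-algebras with
$\mathfrak{sl}_2$-symmetry, arXiv:2604.25729.

\bibitem[TW]{TW} A. Tsuchiya and S. Wood, On the extended $W$-algebra of type
$\mathfrak{sl}_2$ at positive rational level, \emph{Int. Math. Res. Not.} (2015),
5357--5435; arXiv:1302.6435.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras,
\emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
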